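\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}

\title{A Short Proof of Morse Index Stability for Harmonic Maps from Degenerating Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Lio, Rivi\`ere and Schlagenhauf bound the Morse index and nullity of harmonic maps from degenerating Riemann surfaces in terms of the limiting map, the bubbles, and the geodesics traced by the collars. We give a short proof of both their upper and their lower bound, for any number of collars and bubbles. The regions between different scales have small image, and one integration by parts turns this into a G{\aa}rding inequality that is uniform along the sequence. The upper bound then follows from Rellich's theorem, without weights, Lorentz spaces or estimates for eigenfunctions. An example shows that if a collar is cut at a concentration point, the limit at the scale of the collar must be counted even when it is constant.
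\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cN\subset\R^m$ be a closed smooth submanifold of dimension $n$, with second fundamental form $\A$. Harmonic maps from a closed surface $(\Sigma,h)$ to $\cN$ are the critical points of the Dirichlet energy
\[
E(u)=\int_\Sigma|\nabla u|^2\,d\mathrm{vol}_h .
\]
They are smooth and solve
\begin{equation}\label{eq:hm}
-\Delta u=\A_u(\nabla u,\nabla u).
\end{equation}
The Morse index $\Ind(u)$ counts the negative directions of the second variation, and the extended index $\Ind^*(u)=\Ind(u)+\Null(u)$ counts the nonpositive ones. A sequence of harmonic maps with bounded energy can split into several limiting objects. One would like to recover its index from theirs.

On a fixed surface, lower semicontinuity of $\Ind$ follows from a capacity argument (see \cite[Section 4]{HL}). Upper semicontinuity of $\Ind^*$ was proved by Yin \cite{Yin1,Yin2}, by Da Lio, Gianocca and Rivi\`ere \cite{DGR}, and by Hirsch and Lamm \cite{HL}. Each of these proofs chooses a scalar product adapted to the sequence and follows the eigenfunctions of the Jacobi operator to the limit.

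When the conformal structure degenerates, the images of the collars converge to geodesics \cite{Zhu,CLW}. The case of short geodesics is covered by \cite{DGR}. Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} allow any finite length and show that the geodesics then contribute their own indices. A lower bound with geodesic terms, for $\alpha$-harmonic maps with free boundary, appears in recent work of Gao and Zhu \cite{GZ}. Our purpose is to give an elementary proof of the main theorem of \cite{DRS}.

\medskip\noindent
\textbf{Degenerating Riemann Surfaces.}
Let $\Sigma_k$ be closed connected hyperbolic surfaces of a fixed genus. Along a subsequence, $M$ disjoint simple closed geodesics shrink to points, and their complement converges to a punctured surface \cite{Hum}. Filling in the punctures gives a closed Riemann surface $\overline\Sigma$, which may be disconnected. The $j$-th geodesic has a collar conformal to $[0,T_k^j]\times S^1$, where $S^1=\R/2\pi\Z$ and $T_k^j\to\infty$.

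\medskip\noindent
\textbf{Harmonic Maps.}
Let $u_k:\Sigma_k\to\cN$ be harmonic with $\sup_kE(u_k)<\infty$. The limiting average length of the image of the $j$-th collar is
\begin{equation}\label{eq:Lambda}
\Lambda^j=\lim_{R\to\infty}\limsup_{k\to\infty}\frac1{2\pi}\int_R^{T_k^j-R}\!\!\int_{S^1}|\partial_tu_k|\,d\theta\,dt .
\end{equation}
As in \cite{DRS}, we pass to a subsequence along which the following limits exist. Section~\ref{sec:collar} gives the precise description.
\begin{enumerate}
\item The base map $u_\infty:\overline\Sigma\to\cN$.
\item The harmonic spheres $\sigma_\infty^{j\ell}$, $1\le\ell\le M_j$, obtained by translating along the $j$-th collar to the places where energy concentrates.
\item The nonconstant harmonic spheres $v_\infty^1,\dots,v_\infty^Q$, obtained by dilating at concentration points, inside or outside the collars.
\item The geodesics $\gamma_\infty^{j\ell}$, $0\le\ell\le M_j$, traced by the $M_j+1$ cylinders into which the $\sigma_\infty^{j\ell}$ cut the $j$-th collar.
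\end{enumerate}

\begin{theorem}[cf.\ Theorem 1.2 in \cite{DRS}]\label{thm:main}
If $\Lambda^j<\infty$ for every $j$, then for all large $k$
\begin{equation}\label{eq:upper}
\Ind^*(u_k)\le\Ind^*(u_\infty)+\sum_{i=1}^Q\Ind^*(v_\infty^i)
+\sum_{j=1}^M\sum_{\ell=1}^{M_j}\Ind^*(\sigma_\infty^{j\ell})
+\sum_{j=1}^M\sum_{\ell=0}^{M_j}\Ind^*(\gamma_\infty^{j\ell})
\end{equation}
and
\begin{equation}\label{eq:lower}
\Ind(u_k)\ge\Ind(u_\infty)+\sum_{i=1}^Q\Ind(v_\infty^i)
+\sum_{j=1}^M\sum_{\ell=1}^{M_j}\Ind(\sigma_\infty^{j\ell})
+\sum_{j=1}^M\sum_{\ell=0}^{M_j}\Ind(\gamma_\infty^{j\ell}).
\end{equation}
\end{theorem}

The proof of \eqref{eq:upper} in \cite{DRS} starts from a gradient estimate of \cite{DGR}, which rests on conservation laws and weighted Wente inequalities. It continues with an $L^{2,1}$ quantization, two families of weights, a weighted diagonalization and $W^{2,2}$ estimates for eigenfunctions. It is written out for one collar without bubbles and sketched for one bubble. The case of several bubbles and the proof of \eqref{eq:lower} are deferred there to later work.

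We use instead the fact that the regions between different scales have \emph{small image}. On any region with small image, whatever its shape, $\int|\nabla u|^2|w|^2$ is at most a small multiple of $\int|\nabla w|^2$ for compactly supported $w$. For the second variation this gives
\[
Q_{u_k}(w)\ge\tfrac12\|\nabla w\|_{L^2(\Sigma_k)}^2-C\|\widehat w\|_{L^2(K)}^2 ,
\]
where $\widehat w$ is a rescaling of $w$ and $K$ is a \emph{fixed compact} subset of the limiting domain. By Rellich's theorem, a space of nonpositive variations therefore keeps its dimension in the limit. The variations need not solve any equation.

Several ingredients are borrowed. The inequality for small images is a classical device of regularity theory \cite{LU}, and the stability of harmonic maps into small balls goes back to J\"ager and Kaul \cite{JK}. The cylinder estimates of Section~\ref{sec:collar} follow \cite{Par,LW,Zhu,CLW}; we include their short proofs. The rescaling of variations in the collars is that of \cite{DRS}, the test fields are those of \cite{HL}, and the passage to the limit follows the pattern of Mosco convergence \cite{Mos}. Our contribution is the uniform inequality above and its use in place of the spectral analysis.

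\begin{remark}[Constant spheres]\label{rem:constant}
In the statement of \cite{DRS} the $\sigma_\infty^{j\ell}$ are nonconstant, and then \eqref{eq:upper} and \eqref{eq:lower} are the inequalities given there. Constant spheres obtained by dilation, the so-called ghost bubbles, may occur and are never counted.

A bubble can also form at a single point of a collar, at a scale $\lambda_k\to0$, while the limit under translation is constant. We then list the bubble among the $v_\infty^i$ and the constant among the $\sigma_\infty^{j\ell}$. The constant adds $n$ to \eqref{eq:upper} and nothing to \eqref{eq:lower}. The sketch in \cite[Section 5.2]{DRS} has no such term, but the Appendix shows that \eqref{eq:upper} is false without it. Remark~\ref{rem:drop} gives a condition on $\lambda_k$ under which it can be omitted.
\end{remark}

We now fix the notation for the second variation. Let $P_q$ be the orthogonal projection of $\R^m$ onto $T_q\cN$. For a harmonic map $u:\Sigma\to\cN$ and a geodesic $\gamma:[0,1]\to\cN$, set
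\begin{align*}
V_u&=\{w\in W^{1,2}(\Sigma,\R^m):P_uw=w\},&
Q_u(w)&=\int_\Sigma|\nabla w|^2-\A_u(\nabla u,\nabla u)\cdot\A_u(w,w),\\
V_\gamma&=\{w\in W^{1,2}_0((0,1),\R^m):P_\gamma w=w\},&
Q_\gamma(w)&=\int_0^1|w'|^2-\A_\gamma(\gamma',\gamma')\cdot\A_\gamma(w,w).
\end{align*}
The same letters denote the associated bilinear forms. The index is the largest dimension of a subspace on which the form is negative definite, and the nullity is the dimension of its kernel. Each form is a compact perturbation of the squared $W^{1,2}$ norm. Hence both numbers are finite and additive under direct sums, and \emph{$\Ind^*$ is the largest dimension of a subspace on which the form is nonpositive.}

\medskip
Section~\ref{sec:collar} describes the maps $u_k$ in the necks. Section~\ref{sec:stability} proves the G{\aa}rding inequality and takes limits of variations. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The Appendix is not used in the proof. Constants $C$ never depend on $k$.

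\section{Collar Analysis}\label{sec:collar}

\subsection{Bubble and Neck Framework}

The limiting objects are defined by the usual decomposition into bubbles and necks \cite{Par,Zhu}. It is obtained from Deligne--Mumford compactness, $\varepsilon$-regularity and removal of singularities \cite{SU}, by rescaling until no concentration is left. Along a subsequence it provides a closed Riemann surface $S$ with finitely many components, a finite set $Z\subset S$ grouped into pairs, and a smooth harmonic map $U:S\to\cN$, with the following properties.

\begin{enumerate}
\item[(D1)] The points of $Z$ have disjoint punctured neighborhoods, the \emph{ends}, with conformal coordinates in $[0,\infty)\times S^1$. As a smooth surface, $\Sigma_k$ is obtained from $S\setminus Z$ by replacing each pair of ends by a \emph{neck} $[0,L_k]\times S^1$, whose coordinates $(t,\theta)$ are conformal for $\Sigma_k$. The length $L_k\to\infty$ depends on the neck. We identify the two halves of the neck with the initial parts of the two ends. Thus each compact subset of $S\setminus Z$ lies in $\Sigma_k$ for large $k$.
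\item[(D2)] On these compact sets, the conformal structure of $\Sigma_k$ converges smoothly to that of $S$, and $u_k\to U$ smoothly.
\item[(D3)] In every neck, $\displaystyle\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{[R,L_k-R]\times S^1}|\nabla u_k|=0$.
\item[(D4)] The map $U$ consists of $u_\infty$, the $\sigma_\infty^{j\ell}$, the $v_\infty^i$, and possibly further constant spheres, the \emph{ghosts}. There are two kinds of necks. A \emph{collar neck} is a subcylinder of a collar, attached on each side to the domain of $u_\infty$ or of some $\sigma_\infty^{j\ell}$. A \emph{bubble neck} is a round annulus in a conformal disc of $\Sigma_k$.
\end{enumerate}

This is all that we take from the compactness theory. We assume neither an energy identity nor a no neck property.

\subsection{Pointwise Control in the Necks}

On $[0,L]\times S^1$ we write $d(t)=\min(t,L-t)$, and $\bar u(t)$ denotes the mean of $u(t,\cdot)$.

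\begin{lemma}\label{lem:cylinder}
There are $\varepsilon_0\in(0,1)$ and $C$, depending only on $\cN$, with the following property. If $u:[-1,L+1]\times S^1\to\cN$ is harmonic and $|\nabla u|\le\varepsilon_0$, then
\[
\alpha=\frac1{2\pi}\int_{S^1}\big(|\partial_tu|^2-|\partial_\theta u|^2\big)\,d\theta
\]
is independent of $t$, and on $[0,L]\times S^1$
\begin{equation}\label{eq:cylinder}
|\partial_\theta u|+|\partial_tu-\bar u'|+\Big||\bar u'|-\sqrt{|\alpha|}\Big|\le Ce^{-d(t)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta u$ is normal to $\cN$, we have $\alpha'=\frac1\pi\int_{S^1}\partial_tu\cdot\Delta u=0$. This does not use the bound on $\nabla u$.

Let $\xi=\partial_\theta u$. Differentiating \eqref{eq:hm} gives a linear system for $\xi$ with
\begin{equation}\label{eq:xi}
|\Delta\xi|\le C\varepsilon_0(|\xi|+|\nabla\xi|).
\end{equation}
As $\xi$ has mean zero on each circle, $\Theta(t):=\int_{S^1}|\xi|^2\le\int_{S^1}|\partial_\theta\xi|^2$. For small $\varepsilon_0$ it follows that
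\[
\Theta''=2\int_{S^1}\big(|\nabla\xi|^2+\xi\cdot\Delta\xi\big)\ge\int_{S^1}|\nabla\xi|^2\ge\Theta .
\]
Since $\Theta\le2\pi$, the maximum principle gives $\Theta(t)\le2\pi(e^{-t}+e^{t-L})$. Interior estimates for \eqref{eq:xi} on unit discs then give $|\xi|+|\nabla\xi|\le Ce^{-d/2}$. Because $\partial_\theta\partial_tu=\partial_t\xi$, this bounds the first two terms of \eqref{eq:cylinder}. For the third,
\[
\Big||\bar u'|-\sqrt{|\alpha|}\Big|^2\le\big||\bar u'|^2-\alpha\big|
=\frac1{2\pi}\left|\int_{S^1}\big(|\partial_\theta u|^2-|\partial_tu-\bar u'|^2\big)\right|\le Ce^{-d}.\qedhere
\]
\end{proof}

We shorten all ends and necks by a fixed amount. By (D3), Lemma~\ref{lem:cylinder} then applies to $u_k$ in every neck for large $k$; let $\alpha_k$ be its constant. Since $\Lambda^j<\infty$, we may also assume that $\int_0^{L_k}|\bar u_k'|\,dt\le C$ in every collar neck. Integrating \eqref{eq:cylinder} gives $L_k\sqrt{|\alpha_k|}\le C$ there. A bubble neck extends to a half-infinite cylinder, namely a punctured disc, along which $|\nabla u_k|\to0$ for fixed $k$. So $\alpha_k=0$ in a bubble neck. Consequently
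\begin{equation}\label{eq:gradient}
|\nabla u_k|\le
\begin{cases}
C\big(e^{-d(t)/2}+L_k^{-1}\big)&\text{in a collar neck},\\
Ce^{-d(t)/2}&\text{in a bubble neck}.
\end{cases}
\end{equation}

\subsection{Convergence to Geodesics in the Collars}

In a collar neck put
\[
\widetilde u_k(s,\theta)=u_k(L_ks,\theta),\qquad D_k=(\partial_s,L_k\partial_\theta),\qquad s\in(0,1).
\]

\begin{proposition}\label{prop:geodesic}
There are a subsequence and a geodesic $\gamma:[0,1]\to\cN$, possibly constant, such that $\widetilde u_k\to\gamma$ and $D_k\widetilde u_k\to(\gamma',0)$ locally uniformly in $(0,1)\times S^1$.
\end{proposition}

\begin{proof}
Let $\gamma_k(s)=\bar u_k(L_ks)$. By \eqref{eq:cylinder}, both $\widetilde u_k-\gamma_k$ and $D_k\widetilde u_k-(\gamma_k',0)$ tend to zero locally uniformly. Averaging \eqref{eq:hm} gives
\[
-\gamma_k''=\frac1{2\pi}\int_{S^1}\A_{\widetilde u_k}(D_k\widetilde u_k,D_k\widetilde u_k)\,d\theta .
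\]
By \eqref{eq:gradient}, $\gamma_k'$ and $\gamma_k''$ are locally bounded. A subsequence therefore converges in $C^1_{\rm loc}$ to a curve in $\cN$ with $-\gamma''=\A_\gamma(\gamma',\gamma')$. This geodesic has constant speed, so it extends to $[0,1]$.
\end{proof}

These limits, one for each collar neck, are the geodesics $\gamma_\infty^{j\ell}$.

\subsection{Small Image of the Connecting Regions}

Let $S'$ be $S$ without the ghosts. The limiting domain is the disjoint union
\[
X=(S'\setminus Z)\ \sqcup\bigsqcup_{\text{collar necks}}(0,1)\times S^1 ,
\]
with a fixed smooth conformal metric on $S'$ and the product metric on the cylinders. For $R\ge3$, let $K_R\subset X$ be the compact set obtained by removing $\{t>R\}$ from each end and keeping $[1/R,1-1/R]\times S^1$ in each cylinder. Using (D1) and $t=L_ks$, we regard $K_R$ also as a subset of $\Sigma_k$ when $k$ is large.

\begin{lemma}\label{lem:small}
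There is a constant $C$ such that, for all $R\ge3$ and $k\ge k(R)$, the map $u_k$ has oscillation at most $C/R$ on each connected component of $\Sigma_k\setminus K_R$.
\end{lemma}

\begin{proof}
The set $\Sigma_k\setminus K_R$ is the union of a fixed number of connected open sets:
\begin{itemize}
\item the two cylinders $\{R<d(t)<L_k/R\}$ in each collar neck;
\item the cylinder $\{d(t)>R\}$ in each bubble neck;
\item the ghosts, with $\{t\ge R+1\}$ removed from their ends.
\end{itemize}
On the cylinders, integrating \eqref{eq:gradient} bounds the oscillation by $C(e^{-R/2}+1/R)$. On the ghosts it tends to zero by (D2). The oscillation on a connected union of these sets is at most the sum of the individual oscillations.
\end{proof}

\section{Stability of the Morse Index}\label{sec:stability}

For $w\in V_{u_k}$ we define $\widehat w$ on any given compact subset of $X$, for large $k$, by
\[
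\widehat w=w\quad\text{on }S'\setminus Z,\qquad
\widehat w(s,\theta)=L_k^{-1/2}w(L_ks,\theta)\quad\text{on the cylinders}.
\]
The integrals over $\Sigma_k$ below are conformally invariant. On compact subsets of $S'\setminus Z$ we compute them in conformal metrics converging to that of $S'$, which (D2) allows. In a collar neck we have
\begin{equation}\label{eq:scaling}
\begin{aligned}
L_k^{-2}|w|^2\,dt\,d\theta&=|\widehat w|^2\,ds\,d\theta,\\
|\nabla w|^2\,dt\,d\theta&=|D_k\widehat w|^2\,ds\,d\theta,\\
\A_{u_k}(\nabla u_k,\nabla u_k)\cdot\A_{u_k}(w,w)\,dt\,d\theta
&=\A_{\widetilde u_k}(D_k\widetilde u_k,D_k\widetilde u_k)\cdot\A_{\widetilde u_k}(\widehat w,\widehat w)\,ds\,d\theta .
\end{aligned}
\end{equation}

\subsection{A Uniform G{\aa}rding Inequality}

Fix $a>0$ such that $|\A_q(Y,Y)|\le a|Y|^2$ for all $q\in\cN$ and $Y\in T_q\cN$.

\begin{lemma}\label{lem:hardy}
Let $\Omega$ be an open subset of a surface, and let $u:\Omega\to\cN$ be harmonic with oscillation at most $1/(8a)$. Then every compactly supported $w\in W^{1,2}(\Omega,\R^m)$ satisfies
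\[
a^2\int_\Omega|\nabla u|^2|w|^2\le\frac14\int_\Omega|\nabla w|^2 .
\]
\end{lemma}

\begin{proof}
Pick $q\in u(\Omega)$. By \eqref{eq:hm},
\[
\operatorname{div}\big((u-q)\cdot\nabla u\big)=|\nabla u|^2+(u-q)\cdot\Delta u\ge\tfrac12|\nabla u|^2 .
\]
Multiplying by $|w|^2$ and integrating by parts gives
\[
\frac12\int_\Omega|\nabla u|^2|w|^2\le\frac1{4a}\int_\Omega|\nabla u|\,|w|\,|\nabla w| .
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:garding}
There are a compact set $K=K_{2R}\subset X$ and a constant $C_0$ such that, for large $k$ and all $w\in V_{u_k}$,
\begin{equation}\label{eq:garding}
Q_{u_k}(w)\ge\frac12\int_{\Sigma_k}|\nabla w|^2-C_0\|\widehat w\|_{L^2(K)}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $R$ so that the bound in Lemma~\ref{lem:small} is at most $1/(8a)$. Choose a smooth function $\chi:X\to[0,1]$ that vanishes near $K_R$, equals $1$ outside $K=K_{2R}$, and depends only on $s$ on the cylinders. Transfer it to $\Sigma_k$, with the value $1$ outside $K$. Applying Lemma~\ref{lem:hardy} to $\chi w$ on each component of $\Sigma_k\setminus K_R$, we get
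\begin{align*}
a^2\int_{\Sigma_k}|\nabla u_k|^2|w|^2
&\le\frac14\int_{\Sigma_k}|\nabla(\chi w)|^2+a^2\int_K|\nabla u_k|^2|w|^2\\
&\le\frac12\int_{\Sigma_k}|\nabla w|^2+\int_K\Big(\frac12|\nabla\chi|^2+a^2|\nabla u_k|^2\Big)|w|^2 ,
\end{align*}
where $K$ is viewed in $\Sigma_k$. On $K\cap S'$ the last bracket is bounded, by (D2). On the cylinders of $K$ it is at most $CL_k^{-2}$ in the coordinates $(t,\theta)$, by \eqref{eq:gradient}. So by \eqref{eq:scaling} the last integral is at most $C_0\|\widehat w\|_{L^2(K)}^2$. Since $Q_{u_k}(w)\ge\int_{\Sigma_k}\big(|\nabla w|^2-a^2|\nabla u_k|^2|w|^2\big)$, this proves \eqref{eq:garding}.
\end{proof}

\subsection{Limits of Variations}

Set
\[
V_\infty=V_{U|_{S'}}\oplus\bigoplus_{j,\ell}V_{\gamma_\infty^{j\ell}},\qquad
Q_\infty=Q_{U|_{S'}}\oplus\bigoplus_{j,\ell}2\pi\,Q_{\gamma_\infty^{j\ell}} .
\]
The right-hand sides of \eqref{eq:upper} and \eqref{eq:lower} are $\Ind^*(Q_\infty)$ and $\Ind(Q_\infty)$. We view elements of $V_\infty$ as maps on $X$ that are independent of $\theta$ on the cylinders.

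For $w_k\in V_{u_k}$ and $w\in V_\infty$, we write $w_k\rightharpoonup w$ if $\|\nabla w_k\|_{L^2(\Sigma_k)}$ is bounded and $\widehat w_k\to w$ weakly in $W^{1,2}_{\rm loc}(X)$. By Rellich's theorem, $\widehat w_k\to w$ then holds strongly in $L^2_{\rm loc}(X)$.

\begin{lemma}\label{lem:compact}
If $w_k\in V_{u_k}$ and $\|\nabla w_k\|_{L^2(\Sigma_k)}+\|\widehat w_k\|_{L^2(K)}\le C$, then along a subsequence $w_k\rightharpoonup w$ for some $w\in V_\infty$.
\end{lemma}

\begin{proof}
The interior of $K$ meets every component of $X$. By \eqref{eq:scaling} and Poincar\'e's inequality, $\widehat w_k$ is therefore bounded in $W^{1,2}_{\rm loc}(X)$. Let $w$ be the weak limit of a subsequence. It has finite Dirichlet integral. It is tangent to $\cN$ along the limiting maps, by (D2) and Proposition~\ref{prop:geodesic}. On the cylinders it is independent of $\theta$, because $\|\partial_\theta\widehat w_k\|_{L^2}\le C/L_k$.

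To control $w$ at the punctures and endpoints, we use the elementary inequality
\begin{equation}\label{eq:sqrt}
\|f(t,\cdot)\|_{L^2(S^1)}\le\|f(0,\cdot)\|_{L^2(S^1)}+\sqrt t\,\|\partial_tf\|_{L^2([0,t]\times S^1)} .
\end{equation}
On an end of $S'$ the area element is comparable to $e^{-2t}dt\,d\theta$, so \eqref{eq:sqrt} gives $w\in L^2(S')$. Points have zero capacity, and hence $w\in W^{1,2}(S')$.

By (D4), the circle $\{t=0\}$ of a collar neck is a fixed circle in $S'\setminus Z$. The trace theorem thus bounds $\|w_k(0,\cdot)\|_{L^2(S^1)}$. Taking $f=w_k$ and $t=L_ks$ in \eqref{eq:sqrt} yields
\[
\|\widehat w_k(s,\cdot)\|_{L^2(S^1)}\le CL_k^{-1/2}+C\sqrt s .
\]
Hence $|w(s)|\le C\sqrt s$, and $w(0)=0$. In the same way $w(1)=0$. So $w\in V_\infty$.
\end{proof}

A \emph{test field} is a smooth $\varphi\in V_\infty$ with compact support in $X$. Test fields are dense in $V_\infty$ for the $W^{1,2}$ norm. Indeed, since points have zero capacity, one can approximate by compactly supported smooth $\R^m$-valued maps and then apply $P$. For a test field $\varphi$ and large $k$, define $\varphi_k\in V_{u_k}$ by
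\[
\widehat\varphi_k=P_{u_k}\varphi\quad\text{on }S'\setminus Z,\qquad
\widehat\varphi_k=P_{\widetilde u_k}\varphi\quad\text{on the cylinders},
\]
extended by zero outside the support of $\varphi$.

\begin{lemma}\label{lem:test}
Let $\varphi$ be a test field. Then $\varphi_k\rightharpoonup\varphi$, and $Q_{u_k}(w_k,\varphi_k)\to Q_\infty(w,\varphi)$ whenever $w_k\rightharpoonup w$.
\end{lemma}

\begin{proof}
On $S'\setminus Z$ we have $\widehat\varphi_k\to\varphi$ in $C^1$, by (D2). On a cylinder, Proposition~\ref{prop:geodesic} gives $\widehat\varphi_k\to\varphi$ and
\[
D_k\widehat\varphi_k=dP_{\widetilde u_k}[D_k\widetilde u_k]\,\varphi+(P_{\widetilde u_k}\varphi',0)
\longrightarrow\big((P_\gamma\varphi)',0\big)=(\varphi',0),
\]
both uniformly. Thus $\varphi_k\rightharpoonup\varphi$. By \eqref{eq:scaling}, this cylinder contributes
\[
\int\Big(D_k\widehat w_k\cdot D_k\widehat\varphi_k
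-\A_{\widetilde u_k}(D_k\widetilde u_k,D_k\widetilde u_k)\cdot\A_{\widetilde u_k}(\widehat w_k,\widehat\varphi_k)\Big)\,ds\,d\theta
\]
to $Q_{u_k}(w_k,\varphi_k)$. On the support of $\varphi$, the factors $\widehat w_k$ and $\partial_s\widehat w_k$ converge weakly in $L^2$. The factor $L_k\partial_\theta\widehat w_k$ is bounded in $L^2$ and is paired with $L_k\partial_\theta\widehat\varphi_k\to0$. All other factors converge uniformly. So the integral tends to $2\pi Q_\gamma(w,\varphi)$. Likewise, by (D2), the contribution of $S'\setminus Z$ tends to $Q_{U|_{S'}}(w,\varphi)$.
\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of the lower bound \eqref{eq:lower}]
Let $p=\Ind(Q_\infty)$. By density there are test fields $\varphi^1,\dots,\varphi^p$ for which the matrix $\big(Q_\infty(\varphi^i,\varphi^j)\big)$ is negative definite. By Lemma~\ref{lem:test} it is the limit of the matrices $\big(Q_{u_k}(\varphi_k^i,\varphi_k^j)\big)$. These are therefore negative definite for large $k$, and $\Ind(u_k)\ge p$.
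\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:upper}]
Suppose that $\Ind^*(u_k)\ge p$ along a subsequence. It suffices to show that $\Ind^*(Q_\infty)\ge p$.

Choose $p$-dimensional subspaces $W_k\subset V_{u_k}$ on which $Q_{u_k}\le0$. By \eqref{eq:garding},
\[
\|\nabla w\|_{L^2(\Sigma_k)}^2\le2C_0\|\widehat w\|_{L^2(K)}^2\qquad\text{for all }w\in W_k .
\]
As $\Sigma_k$ is connected, $\|\widehat w\|_{L^2(K)}$ is thus a norm on $W_k$. Let $w_k^1,\dots,w_k^p$ be an orthonormal basis for this norm. By Lemma~\ref{lem:compact} we may assume that $w_k^i\rightharpoonup w^i\in V_\infty$. The convergence is strong in $L^2(K)$, so the $w^i$ are orthonormal there and span a space $W$ of dimension $p$.

Let $w=\sum_ic_iw^i\in W$ and $w_k=\sum_ic_iw_k^i$. For a test field $\varphi$, apply \eqref{eq:garding} to $w_k-\varphi_k$:
\begin{align*}
0\ge Q_{u_k}(w_k)&=2Q_{u_k}(w_k,\varphi_k)-Q_{u_k}(\varphi_k)+Q_{u_k}(w_k-\varphi_k)\\
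&\ge2Q_{u_k}(w_k,\varphi_k)-Q_{u_k}(\varphi_k)-C_0\|\widehat w_k-\widehat\varphi_k\|_{L^2(K)}^2 .
\end{align*}
By Lemma~\ref{lem:test}, in the limit
\[
0\ge2Q_\infty(w,\varphi)-Q_\infty(\varphi)-C_0\|w-\varphi\|_{L^2(K)}^2 .
\]
Letting $\varphi\to w$ in $V_\infty$ gives $Q_\infty(w)\le0$. Thus $Q_\infty\le0$ on $W$, and $\Ind^*(Q_\infty)\ge p$.
\end{proof}

\begin{remark}\label{rem:drop}
Suppose that a constant $\sigma_\infty^{j\ell}$ is joined to some $v_\infty^i$ by a bubble neck of length $L_k'$. For a bubble at scale $\lambda_k$ one has $L_k'=|\log\lambda_k|+O(1)$. If $L_k'=o(L_k)$ for both adjacent collar necks, this sphere can be treated as a ghost and omitted from \eqref{eq:upper}. The only step affected is the bound on $\|w_k(0,\cdot)\|_{L^2(S^1)}$ in Lemma~\ref{lem:compact}. Inequality \eqref{eq:sqrt} along the bubble neck, with the Poincar\'e and trace inequalities on the sphere minus its ends, now gives the bound $C\sqrt{L_k'}=o(\sqrt{L_k})$. This is enough.
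\end{remark}

\begin{remark}
The genus enters only through (D1)--(D4). The proof therefore covers degenerating flat tori as well. One cuts along a short circle and takes the limit around that circle as $u_\infty$.
\end{remark}

\section{Appendix}

\subsection{An Example with Constant Spheres in the Collars}

We show that the constant $\sigma_\infty^{j\ell}$ cannot in general be deleted from \eqref{eq:upper}.

\paragraph{The target.}
Let $\cN=(\R/2\Z)\times S^2\times\mathbb T^r$ with coordinates $(x,z,y)$, where $S^2=\C\cup\{\infty\}$ is round. Choose a metric that near $\{y=0\}$ equals
\[
(1-4|y|^2)\,dx^2+(1+|y|^2)\,g_{S^2}+|dy|^2 ,
\]
and embed $\cN$ isometrically in some $\R^m$. The slice $\{y=0\}$ is totally geodesic, so $(f,g,0)$ is harmonic whenever $f$ and $g$ are. Expanding the energy shows that its second variation is the direct sum of the second variation within the slice and $r$ copies of the scalar form
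\[
B(\phi)=\int|\nabla\phi|^2+\big(|\nabla g|^2-4|\nabla f|^2\big)\phi^2 .
\]

\paragraph{The sequence.}
Take two copies of the torus $\C/(2k\Z+2\pi i\Z)$, with coordinate $\zeta=t+i\theta$, and glue them crosswise along the slit $\{t=k,\ |\theta|\le1\}$. This gives a surface $\Sigma_k$ of genus two, and the limit $\overline\Sigma$ is a single sphere. As collars we use the two cylinders $\{|t|\le k-1\}$, which agree with the hyperbolic collars up to ends of bounded modulus. With $\wp_k$ the Weierstrass function of the torus, put
\[
u_k=(f_k,g_k,0),\qquad f_k=t/k,\qquad g_k=\lambda_k^2\,\wp_k(\zeta).
\]
These maps are harmonic. Their energies are bounded, since $E(f_k)=8\pi/k$ and $g_k$ is holomorphic of degree four on $\Sigma_k$. Let $\lambda_k\to0$ so fast that $g_k(\lambda_kz)\to z^{-2}$, that $g_k\to0$ uniformly outside the discs $\{|\zeta|<1/k\}$, and that $\int|\nabla g_k|\,dt\,d\theta\to0$. Then $\Lambda^1=\Lambda^2=2$, and the limits are as follows.
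\begin{itemize}
\item The base map is constant, so $\Ind^*(u_\infty)=n=r+3$.
\item Each collar has one bubble $z\mapsto(0,z^{-2},0)$, formed at $\zeta=0$ over a constant $\sigma_\infty^{j1}$. Along the bubble $B$ is positive definite, so its extended index is a number $c$ independent of $r$.
\item Each collar has two geodesics of length one in the $x$ direction. Since $4<\pi^2$, they have extended index zero.
\end{itemize}
Without the two constant spheres, the right-hand side of \eqref{eq:upper} would be $r+3+2c$.

\paragraph{The index.}
Since $\pi^2/4<4$, there is $\psi\in C_c^\infty(-1,1)$ with $\int|\psi'|^2<4\int\psi^2$. On either sheet, $\phi=\psi(t/k)$ satisfies
\[
\int|\nabla\phi|^2-4|\nabla f_k|^2\phi^2<0 .
\]
For fixed $k$, a logarithmic cutoff makes $\phi$ vanish near $\zeta=0$ and preserves this strict inequality. The resulting function does not depend on $\lambda_k$, and $\int|\nabla g_k|^2\phi^2\to0$ as $\lambda_k\to0$ with $k$ fixed. After decreasing $\lambda_k$ we therefore have $B(\phi)<0$. The two sheets give two such functions with disjoint supports, so
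\[
\Ind(u_k)\ge2r .
\]
This exceeds $r+3+2c$ as soon as $r>3+2c$.

\end{document}
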